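\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\RR}{\mathcal R}
\newcommand{\TT}{\mathcal T}
\newcommand{\CC}{\mathcal C}
\newcommand{\cS}{\mathcal S}
\newcommand{\PP}{\mathcal P}
\newcommand{\II}{\mathcal I}
\newcommand{\WW}{\mathcal W}
\newcommand{\sP}{\mathsf P}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\title{Phase responses of limit cycles with hard boundaries:\\ degenerate contacts, corners and grazing}
\author{Claude}
\date{Autonomous unpublished manuscript}

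\begin{document}
\maketitle

\begin{abstract}
An oscillator confined by hard limits may slide along them for part of its cycle. Wang, Gill, Chiel and Thomas described the infinitesimal phase response curve (iPRC) of such an oscillator at a single wall. They assumed a nondegenerate liftoff and a Lipschitz asymptotic phase with Lipschitz tangential derivatives. We remove these assumptions for exponentially stable cycles. We construct the phase and find its optimal H\"older exponent, which shows that it need not be Lipschitz. We then prove that the iPRC exists as a directional derivative and obeys the conclusions of their theorem, for curved walls, corners and arbitrary contact sets. The only situation excluded is that two walls meeting at an obtuse angle are both touched with zero force and zero normal velocity. A smooth example shows that the iPRC can then fail to exist. For one wall, or for orthogonal walls, we show that the iPRC is a vector exactly when the adjoint problem has a solution whose normal component vanishes at every contact, grazing contacts included. We also prove the kink in the isochrons that was previously observed numerically.
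\end{abstract}

\section{Introduction}\label{sec:intro}

A \emph{limit cycle with sliding components} (LCSC) is a periodic orbit that spends part of each period pressed against the boundary of its state space. Rectified firing rates, stick-slip friction and biomechanical stops all produce such orbits \cite{WGCT21,WGCT22}. The effect of a small kick on the timing of an oscillator is measured by the \emph{infinitesimal phase response curve} (iPRC), which is the derivative of the asymptotic phase along the cycle.

For smooth systems, the existence and smoothness of the phase follow from invariant manifold theory \cite{Guck}. The iPRC has been extended to cycles that cross switching surfaces transversally \cite{Park,Shirasaka}, and isochrons of hybrid cycles were constructed in \cite{BRS} under transversality and rank conditions. Sliding was first treated by Wang, Gill, Chiel and Thomas \cite[Theorem~3.13]{WGCT21}. They found that the normal component of the iPRC vanishes during sliding, and that the iPRC can jump only at liftoff and only in that component. Their theorem concerns one wall, with a transverse landing and a nondegenerate liftoff. It also takes the existence and regularity of the phase as a hypothesis \cite[Assumption~3.12]{WGCT21}.

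In this paper we ask what holds for \emph{every} exponentially stable cycle. The walls may be curved and may meet in corners. The contact times may form, for instance, a Cantor set.
\begin{enumerate}
\item The phase always exists. It is H\"older continuous with an explicit optimal exponent (Theorem~\ref{thm:phase}), and the Lipschitz hypothesis of \cite{WGCT21} can fail.
\item The iPRC exists as a positively homogeneous function of the kick, and all five conclusions of \cite[Theorem~3.13]{WGCT21} extend to it (Theorem~\ref{thm:main}). One condition at obtuse corners remains, and it cannot be removed.
\item For orthogonal walls, we give a necessary and sufficient condition for the iPRC to be linear in the kick (Theorem~\ref{thm:vector}). Without grazing it is linear and the phase is Lipschitz. The same is true at other corners when contact events occur one at a time (Theorem~\ref{thm:lip}).
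\end{enumerate}

Our proofs draw on the sensitivity theory of constrained paths. The directional derivative of the one-dimensional reflection map is due to Mandelbaum and Massey \cite{MM}. Lipshutz and Williams \cite{LW} used it to study periodic solutions of constrained delay equations. Mandelbaum and Ramanan \cite{MR} treated reflection maps of Harrison--Reiman type, and we borrow their use of monotonicity. Lipshutz and Ramanan \cite{LR} treated more general polyhedra under a boundary jitter condition. Brokate and Christof \cite{BC} proved that the stop operator of a convex polyhedron is directionally differentiable at all inputs if and only if the polyhedron is non-obtuse. These works concern finite-time sensitivity in polyhedral domains rather than asymptotic phase. We need, in addition, curved walls, a treatment of obtuse corners along a given orbit, and control over infinite time. That grazing with sliding gives piecewise linear return maps is well known \cite{dB}.

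The model and the earlier result are presented in \S\ref{sec:model}, our theorems in \S\ref{sec:results}, and applications and counterexamples in \S\ref{sec:examples}. Limitations are discussed in \S\ref{sec:discussion}. Appendix~\ref{ap:symbols} lists symbols, and Appendices~\ref{ap:phase}--\ref{ap:vector} contain the proofs.

\section{Systems with hard boundaries}\label{sec:model}

\subsection{The projected flow}

Let $F\in C^1(\R^n,\R^n)$ and $h_1,\dots,h_N\in C^2(\R^n)$. The domain and its \emph{walls} are
\[
\RR=\{x:h_i(x)\ge0\text{ for all }i\},\qquad \Sigma_i=\{x\in\RR:h_i(x)=0\}.
\]
A wall is \emph{active} at the points that it contains. Throughout, the gradients of the active $h_i$ are linearly independent. Let $n_i=\nabla h_i/|\nabla h_i|$ be the inward normal. Write $\Pi_x$ for the projection onto the cone $\TT_x=\{v:n_i\cdot v\ge0\text{ for active }i\}$. Write $P_x$ for the projection onto the subspace $\{v:n_i\cdot v=0\text{ for active }i\}$ of \emph{tangent} vectors. We study
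\begin{equation}\label{eq:pds}
\dot x=\Pi_xF(x),\qquad x\in\RR .
\end{equation}
With one wall, this is the model of \cite{WGCT21}. An absolutely continuous local solution starts at every point of $\RR$ \cite{Cornet}. At almost every time at which wall $i$ is active we have $n_i\cdot\dot x=0$. Hence $\dot x=P_xF(x)$ almost everywhere, and \eqref{eq:pds} is equivalent to
\begin{equation}\label{eq:comp}
\dot x=F(x)+\sum_i\lambda_in_i(x),\qquad \lambda_i\ge0,\quad h_i(x)\ge0,\quad\lambda_ih_i(x)=0 .
\end{equation}
On a compact set the forces $\lambda_i$ are bounded, and Taylor's formula gives
\begin{equation}\label{eq:taylor}
n_i(x)\cdot(x-y)\le C|x-y|^2\qquad(x\in\Sigma_i,\ y\in\RR).
\end{equation}
By Gronwall's inequality, any two solutions in that set satisfy
\begin{equation}\label{eq:lip}
|x(t)-y(t)|\le e^{L(t-s)}|x(s)-y(s)|\qquad(s\le t).
\end{equation}
So solutions are unique forward in time. We denote the semiflow by $\Phi_t$.

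\subsection{Contacts with the boundary}

Fix a nonconstant periodic solution $\gamma$, with least period $T$ and orbit $\Gamma$. We write $\TT_t,\Pi_t,P_t$ for the objects attached to $\gamma(t)$, and $\lambda_i(t)$ for the forces along $\gamma$.

\begin{lemma}\label{lem:limits}
The speed $|\dot\gamma|$ is bounded away from zero. At every $t$, the velocity and the forces have one-sided essential limits $f^\pm$ and $\lambda_i^\pm$. For each active wall,
\[
\lambda_i^\pm\ge0,\qquad \pm\, n_i\cdot f^\pm\ge0,\qquad \lambda_i^\pm\,(n_i\cdot f^\pm)=0 .
\]
\end{lemma}

\begin{definition}
A wall active at $\gamma(t)$ is \emph{pressed} after $t$ if $\lambda_i^+>0$, \emph{transverse} after $t$ if $n_i\cdot f^+\ne0$, and \emph{idle} after $t$ otherwise. The same words apply before $t$, with $\lambda^-_i$ and $f^-$.
\end{definition}

\begin{definition}
A \emph{sliding time} is a time at which every active wall is pressed on both sides. We include times with no active wall. The cycle \emph{slides after} $t$ if $t$ is a limit from the right of sliding times having the same active walls as $t$. It \emph{slides before} $t$ if $t$ is such a limit from the left.
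\end{definition}

\begin{definition}
Let $\CC_i=\{t:\gamma(t)\in\Sigma_i\}$, and let $\cS_i\subset\CC_i$ be the support of the measure $\lambda_i\,dt$. The components of the complement of either set are its \emph{gaps}. The left endpoint of a gap of $\cS_i$ is a \emph{release time}. The points of $\CC_i\setminus\cS_i$ are \emph{grazing times}.
\end{definition}

The following is our only geometric hypothesis on the cycle.

\begin{assumption}\label{ass:N}
Fix any time $t$ and either side of it. Let $\sP(x)$ be the projection onto the orthogonal complement of the normals $n_l(x)$ of the pressed walls. If $i\ne j$ are idle walls, then
\[
\sP n_i\cdot\sP n_j\le0
\]
at all points near $\gamma(t)$ that lie on $\Sigma_i$, on $\Sigma_j$ and on all the pressed walls.
\end{assumption}

\begin{remark}\label{rem:N}
The assumption is vacuous for one wall. In any domain, it is vacuous unless two walls are idle at once. It holds for every cycle when the domain is \emph{non-obtuse}, meaning that $n_i\cdot n_j\le0$ on $\Sigma_i\cap\Sigma_j$ for $i\ne j$. Indeed, projecting out a vector $n_l$ replaces $n_i\cdot n_j$ by $n_i\cdot n_j-(n_i\cdot n_l)(n_j\cdot n_l)/|n_l|^2\le0$, and one can project out the pressed normals in turn.
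\end{remark}

\subsection{Review of the nondegenerate case}

Consider one wall with normal $n$, under the hypotheses of \cite{WGCT21} recalled in \S\ref{sec:intro}. Their Theorem~3.13 has five parts. The saltation matrix of the variational equation is (a) $I-nn^\intercal$ at landing and (b) $I$ at liftoff. The normal component of the iPRC (c) vanishes during sliding and (d) is continuous at landing. Its tangential components are (e) continuous at landing and at liftoff. Parts (a) and (b) go back to \cite{Filippov,dB}.

\section{Linear responses under arbitrary contact}\label{sec:results}

\subsection{The asymptotic phase}

Put $d(x)=\dist(x,\Gamma)$. We call $\gamma$ \emph{exponentially stable} if there are $\alpha>0$ and $\beta\ge0$ such that, for $x,y\in\RR$ near $\Gamma$ and $t\ge0$,
\[
d(\Phi_tx)\le Ce^{-\alpha t}d(x),\qquad |\Phi_tx-\Phi_ty|\le Ce^{\beta t}|x-y| .
\]
The second inequality is no restriction, since $\beta=L$ is always allowed. Set $\kappa=\alpha/(\alpha+\beta)$.

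\begin{theorem}\label{thm:phase}
Let $\gamma$ be exponentially stable. Its basin carries a continuous asymptotic phase $\phi$, with values in $\R/T\mathbb Z$, such that $\phi(\gamma(t))=t$ and $\phi(\Phi_tx)=\phi(x)+t$. For $x,y$ near $\Gamma$,
\begin{align}
|\Phi_tx-\gamma(t+\phi(x))|&\le Ce^{-\alpha t}d(x),\label{eq:track}\\
|\phi(x)-\phi(y)|&\le C|x-y|+C|x-y|^\kappa\,(d(x)+d(y))^{1-\kappa}.\label{eq:holder}
\end{align}
For any $\alpha,\beta>0$ the exponent $\kappa$ is optimal, even for a smooth field and one flat wall.
\end{theorem}

\subsection{Saltations and jumps}

Given $v\in\R^n$, let $x^\e$ be solutions with $x^\e(s)=\gamma(s)+\e\Pi_sv+o(\e)$ as $\e\downarrow0$. Thus the part of a kick that points through the boundary is absorbed. Define the variational dynamics and the iPRC by
\begin{equation}\label{eq:defUZ}
U(t,s)v=\lim_{\e\downarrow0}\frac{x^\e(t)-\gamma(t)}{\e}\quad(t\ge s),\qquad
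Z_s(v)=\lim_{\e\downarrow0}\frac{\phi(x^\e(s))-s}{\e}.
\end{equation}
Both are positively homogeneous in $v$, but they need not be linear.

\begin{proposition}\label{prop:U}
Under Assumption~\ref{ass:N}, $U(t,s)v$ exists for all $s\le t$ and all $v$. Moreover, if $\gamma$ is differentiable at $s$, then $\gamma$ is exponentially stable if and only if
\begin{equation}\label{eq:floquet}
\sup_{|v|\le1}\dist\big(U(s+kT,s)v,\ \R\dot\gamma(s)\big)\to0\qquad(k\to\infty).
\end{equation}
\end{proposition}

The next theorem is our main result. Its parts (a)--(e) correspond to those of \cite{WGCT21}.

\begin{theorem}\label{thm:main}
Let $\gamma$ be an exponentially stable cycle satisfying Assumption~\ref{ass:N}. Then the iPRC $Z_t$ exists at every $t$. It satisfies $Z_s=Z_t\circ U(t,s)$ for $s\le t$, and
\[
\phi(x)=t+Z_t(x-\gamma(t))+o(|x-\gamma(t)|)\qquad(x\in\RR,\ x\to\gamma(t)).
\]
Let $u=U(\cdot,s)v$, $t>s$ and $w\in\R^n$. Then $\tau\mapsto P_tu(\tau)$ is continuous at $t$, and the following hold.
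\begin{enumerate}
\item[(a)] If $\gamma$ slides after $t$, then $u(t+)=P_tu(t)$. That is, the saltation matrix is $P_t$.
\item[(b)] If $\gamma$ slides before $t$, then $u$ is continuous at $t$.
\item[(c)] If $\gamma$ slides after $t$, then $Z_t(w)=Z_t(P_tw)$.
\item[(d)] If $\gamma$ slides after $t$, then $\tau\mapsto Z_\tau(w)$ is continuous at $t$.
\item[(e)] For every $t$, the tangential response $\tau\mapsto Z_\tau(P_tw)$ is continuous at $t$.
\item[(f)] If $\gamma$ slides before $t$, then $\lim_{\tau\uparrow t}Z_\tau(w)=Z_t(P_tw)$.
\end{enumerate}
Without Assumption~\ref{ass:N}, the iPRC can fail to exist for a $C^\infty$ field, at a flat corner of any obtuse angle.
\end{theorem}

\begin{remark}
In the setting of \cite{WGCT21}, the cycle slides after the landing time and each later time before liftoff, and it slides before the liftoff time. Since $P_t=I-nn^\intercal$, we recover their (a)--(e). Part (f) is their time-reversed jump rule. Stability enters our proof of (a)--(f) only through the existence of $Z_t$ and its continuity in $v$, uniformly in $t$. Their hypothesis on $\phi$ also gives these properties, by pulling back the tangential derivative from a sliding time with $U$. So the proof covers their case whether or not the attraction is exponential.
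\end{remark}

\subsection{When the iPRC is a vector}

We say that the walls are \emph{orthogonal} if, for $i\ne j$, we have $n_i\cdot n_j\equiv0$ near each point of $\Gamma\cap\Sigma_i\cap\Sigma_j$. This covers one curved wall, boxes, orthants and products of smooth domains. It implies Assumption~\ref{ass:N}. Put
\[
B(t)=DF(\gamma(t))+\sum_i\lambda_i(t)Dn_i(\gamma(t)),
\]
where the sum accounts for the curvature of the walls.

\begin{definition}\label{def:adjoint}
An \emph{adjoint solution} is a $T$-periodic, left-continuous function $z:\R\to\R^n$ with right limits, such that:
\begin{enumerate}
\item[(i)] $n_i\cdot z=0$ on $\cS_i$ for every $i$;
\item[(ii)] if $w$ is Lipschitz on a compact interval and $n_i\cdot w=0$ on $\cS_i$ for every $i$, then $z\cdot w$ is Lipschitz and $\frac d{dt}(z\cdot w)=z\cdot(\dot w-Bw)$ almost everywhere;
\item[(iii)] $z\cdot\dot\gamma=1$ almost everywhere.
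\end{enumerate}
\end{definition}

Condition (ii) is the equation $\dot z=-B^\intercal z$, imposed in the directions that carry no force. This formulation makes sense even with infinitely many liftoffs.

\begin{theorem}\label{thm:vector}
Let $\gamma$ be exponentially stable and let the walls be orthogonal. Then $Z_t$ is linear on $\R^n$ for almost every $t$ if and only if there is an adjoint solution with
\begin{equation}\label{eq:crit}
n_i\cdot z=0\quad\text{on the whole contact set }\CC_i,\text{ for every }i .
\end{equation}
Such a solution is unique, and $Z_t(v)=z(t)\cdot v$ for every $t$ that is not a release time.
\end{theorem}

For other corners, call $\gamma$ \emph{simple} if each time $t$ is of one of two kinds:
\begin{enumerate}
\item[(S1)] no wall is transverse on either side of $t$, and at most one wall is idle;
\item[(S2)] exactly one wall is transverse before $t$, and no wall is idle on either side.
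\end{enumerate}
A simple cycle satisfies Assumption~\ref{ass:N}, whatever the angles of the domain.

\begin{theorem}\label{thm:lip}
Let $\gamma$ be exponentially stable with no grazing times. Suppose that the walls are orthogonal or that $\gamma$ is simple. Then $Z_t$ is linear for all but countably many $t$, and $\phi$ is locally Lipschitz on the whole basin.
\end{theorem}

Thus, for orthogonal walls without grazing, the adjoint problem has exactly one solution, and it is the iPRC. No transversality at landing or nondegeneracy at liftoff is required.

\section{Applications and counterexamples}\label{sec:examples}

\subsection{Planar models and the kink in the isochrons}

Let $n=2$, and suppose that $\gamma$ satisfies Assumption~\ref{ass:N} and has a sliding time $s$ with an active wall. By Theorem~\ref{thm:main}(a),(b), whose proof does not use stability, $U(s+T,s)v$ is tangent to that wall. It is therefore a multiple of $\dot\gamma(s)$, and \eqref{eq:floquet} holds. So the square model and the single stick-slip oscillator of \cite[\S\S4--5]{WGCT21} are exponentially stable, and our theorems apply to them.

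Now let $n$ be arbitrary, with orthogonal walls and no grazing. Let $t$ be a nondegenerate liftoff from a wall $\Sigma_i$, with no other wall active. Write $\Psi$ for the unconstrained flow of $F$. Then $\tau\mapsto h_i(\Psi_\tau\gamma(t))$ has a strict local minimum at $0$. So $q=\Psi_{-\tau}\gamma(t)$ is an interior point for small $\tau>0$. Formula \eqref{eq:frame} below holds along any solution. Applied after the liftoff, it gives $Z_t(v)=z(t+)\cdot\Pi_tv$. Applied along the orbit of $q$, it shows that the derivative of $\phi$ at $q$ in the direction $v$ is
\[
z(t+)\cdot\Pi_t\big(D\Psi_\tau(q)v\big).
\]
Hence \emph{$\phi$ is nondifferentiable along this osculating orbit if and only if $n_i\cdot z(t+)\ne0$}.

In the square model, $\Psi$ is a rotation combined with a dilation. The flight from one wall to the next turns through an angle $\vartheta\in(0,\pi/2)$. At landing, $z$ is nonzero and parallel to the next wall, and hence parallel to $n_i$. Solving the adjoint equation backward shows that $n_i\cdot z(t+)$ is a nonzero multiple of $\cos\vartheta$. This proves the existence of the kink seen numerically in \cite{WGCT21}.

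\subsection{A sliding cycle whose phase is not Lipschitz}\label{sec:graze}

In $\R^4$, use polar coordinates $(1+a,\theta)$ in the first plane and Cartesian coordinates $(b,y)$ in the second. The domain is $y\ge0$. Put $\eta=y-1$ and $\xi=(a,b,\eta)$. We assemble a smooth field near a cycle from consecutive arcs in $\theta$. The cycle has $\xi=0$ at the ends of each arc. Unless stated otherwise, $\dot\theta=1$ and the other variables are constant. We use four kinds of arc, each acting on small $\xi$.
\begin{itemize}
\item \emph{Linear:} $\dot\xi=E(\theta)\xi$, with $E$ compactly supported in the arc. This realizes any prescribed matrix of positive determinant.
\item \emph{Grazing:} $\dot y=g'(\theta)$, where $g=1$ near the ends and $g\ge0$ has one nondegenerate zero. This realizes $\eta\mapsto\eta^+=\max(\eta,0)$.
\item \emph{Sliding:} $\dot y=g'(\theta)$, where $g$ is constant near the ends, falls from $1$ transversally through $0$ to a nondegenerate minimum $-1$, and then rises to $0$. The landing is transverse and the liftoff nondegenerate. This realizes $\eta\mapsto0$.
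\item \emph{Timing:} $\dot\theta=1/(1+c(\theta)b)$, with $c$ compactly supported in the arc and $\int c=1$. This adds $b$ to the transit time.
\end{itemize}
A grazing arc placed between two linear arcs replaces one coordinate of any linear coordinate system by its positive part.

Given $\alpha,\beta>0$, set $\mu=e^{-2\pi\alpha}$ and $\Lambda=e^{2\pi\beta}$. Starting at $\theta=0$, compose
\[
\eta\mapsto0,\qquad b\mapsto b^+,\qquad(a,b)\mapsto(\mu a,\Lambda b),\qquad b\mapsto a-(a-b)^+,
\]
and finish with a timing arc. After $k\ge1$ turns,
\[
\xi_k=(\mu^ka,\ b_k,\ 0),\qquad b_k=\min(\Lambda^kb^+,\mu^ka),
\]
and the $k$th turn takes time $2\pi+b_k$. So $|\xi_k|\le C\mu^k|\xi|$. Both $\xi_k$ and the time of the $k$th return are $C\Lambda^k$-Lipschitz in $\xi$. The cycle is therefore exponentially stable with the given $\alpha$ and $\beta$. On the section $\theta=0$,
\[
\phi(a,b,\eta)=-\sum_{k\ge1}\min(\Lambda^kb^+,\mu^ka).
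\]
For $0<b\le a$ the sum is comparable to its largest term, which is comparable to $b^\kappa a^{1-\kappa}$. Since $\phi(a,0,0)=0$ for $a>0$, the bound \eqref{eq:holder} is attained up to a constant. In particular, $\phi$ is not H\"older with any exponent above $\kappa$ in any neighborhood of the cycle. Theorem~\ref{thm:main} nevertheless applies. On this section $Z_0$ is given by the same nonlinear sum.

\subsection{An obtuse corner with no iPRC}\label{sec:obtuse}

This example is a smooth autonomous counterpart of the nondifferentiability result in \cite{BC}. Fix $0<m<1$ and take $\RR=\R^2\times\{y_2\ge m|y_1|\}$. Every obtuse angle arises in this way. In the first factor use polar coordinates $(1+a,\theta)$, with $\dot a=-a$. In the second let the unconstrained field be $G(\theta)$. Let $G=0$ for small $\theta\le0$. For small $\theta>0$ let $\dot\theta=1$ and
\[
G=(g_1',-g_2'),\qquad g_1=e^{-1/\theta},\qquad g_2=g_1\big(1+\delta\sin(1/\theta)\big).
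\]
Then $G$ is $C^\infty$, and for small $\delta>0$ its direction is close to $(1,-1)$. It presses against both walls, and the resulting motion obeys
\[
\dot y_1=\frac{g_1'+mg_2'}{1+m^2}\ \text{ on the left wall},\qquad
\dot y_1=\frac{g_1'-mg_2'}{1+m^2}>0\ \text{ on the right wall}.
\]
Switch $G$ off with a smooth nonnegative cutoff. Let $y_1^*$ be the position then reached by the solution that starts at the vertex when $\theta=0$. Add a timing arc, with $G=0$ and with $y_1-y_1^*$ in place of $b$. Finally add an arc on which $G$ is a nonnegative multiple of $(0,-1)$, large enough to bring all nearby solutions to the vertex. Outside the timing arc, $\dot\theta=1$. Deviations in $y$ are erased in one turn, so the resulting cycle is exponentially stable.

At $\theta=0$, kick the cycle by $\e(-1,m)$ along the left wall. The perturbed solution reaches the vertex at the angle $\theta_\e$ where $g_1+mg_2=(1+m^2)\e$. It then follows the right wall, with $y_1$ lagging by $(g_1-mg_2)(\theta_\e)/(1+m^2)$. The timing arc converts this lag into the phase shift. Therefore
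\[
\frac{\phi(x^\e(0))}{\e}=\frac{1-m\chi_\e}{1+m\chi_\e},\qquad\chi_\e=1+\delta\sin(1/\theta_\e).
\]
As $\e\downarrow0$, the angle $\theta_\e$ decreases continuously to $0$, so the quotient has no limit. Both walls are idle at $\theta=0$, and $n_1\cdot n_2>0$.

\section{Discussion}\label{sec:discussion}

The rules found in \cite{WGCT21} depend neither on nondegeneracy nor on an assumed regularity of the phase. What a degenerate cycle can lose is linearity. At a grazing contact, a kick toward the wall is absorbed while a kick away from it is not. For orthogonal walls, Theorem~\ref{thm:vector} says exactly when this asymmetry is invisible to the phase.

The unrestricted statement, that every exponentially stable LCSC has a Lipschitz phase and an iPRC, is false on both counts by \S\ref{sec:graze} and \S\ref{sec:obtuse}. Some questions remain. Assumption~\ref{ass:N} cannot be dropped, but we do not claim that it is necessary for each individual cycle. At non-orthogonal corners we have only a sufficient condition for linearity. We have also confined ourselves to instantaneous perturbations and to one-sided constraints with orthogonal projection. General two-sided Filippov sliding, and the shape response to sustained perturbations, are not treated here.

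\appendix

\section{Table of symbols}\label{ap:symbols}
\begin{center}
\begin{tabular}{@{}ll@{}}
\toprule
$\RR,\ \Sigma_i,\ n_i,\ \lambda_i$ & domain, walls, inward normals, contact forces\\
$\Pi_t,\ P_t$ & projections onto the cone $\TT_t$ and the tangent subspace at $\gamma(t)$\\
$\CC_i,\ \cS_i$ & contact times, support of the contact force\\
$\PP,\ \II,\ \WW$ & pressed, idle and transverse walls on one side of a given time\\
$U(t,s),\ Z_t,\ z(t)$ & variational dynamics, iPRC, adjoint solution\\
$\alpha,\ \beta,\ \kappa$ & attraction rate, separation rate, H\"older exponent\\
\bottomrule
\end{tabular}
\end{center}

\section{Proofs of Lemma \ref{lem:limits} and Theorem \ref{thm:phase}}\label{ap:phase}

\begin{proof}[Proof of Lemma \ref{lem:limits}]
Apply \eqref{eq:lip} to $\gamma$ and its time shifts. At points of differentiability $s<t$ this gives $|\dot\gamma(t)|\le e^{L(t-s)}|\dot\gamma(s)|$. So the speed has one-sided limits and, by periodicity, a positive lower bound.

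Fix $t_0$ and a side, and let $c$ be the limiting speed. For $s$ on that side, let $\bar f(s)$ be the mean velocity over $[s,s+|s-t_0|/2]$. Let $s\to t_0$. Since $F\cdot\dot\gamma=|\dot\gamma|^2$ almost everywhere, $F(\gamma(s))\cdot\bar f(s)\to c^2$. By \eqref{eq:taylor}, $n_i\cdot\bar f(s)\ge-o(1)$ for the walls active at $s$. Hence, outside a null set, $\dot\gamma(s)\cdot\bar f(s)\ge c^2-o(1)$. As $|\bar f(s)|\le c+o(1)$, it follows that $\dot\gamma(s)-\bar f(s)\to0$.

Now $\dot\gamma(s)=P_sF(\gamma(s))$ is within $o(1)$ of a finite set, with one element for each subset of the walls active at $t_0$. The function $\bar f$ is continuous, so it converges to one element of this set. Thus $\dot\gamma$ converges, and the forces converge by linear independence. The inequality $\pm n_i\cdot f^\pm\ge0$ follows from $h_i\ge0$. If $\lambda_i^\pm>0$, then $\gamma$ stays on $\Sigma_i$ on that side, so $n_i\cdot f^\pm=0$.
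\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:phase}]
The function $\ell(\tau)=\max_s|\gamma(s+\tau)-\gamma(s)|$ is continuous, even, subadditive and positive on $(0,T)$. For $0<|\tau|\le T/2$, choose an integer $k$ with $k|\tau|\in[T/4,T/2]$. Then $\ell(\tau)\ge\ell(k\tau)/k\ge c|\tau|$. By \eqref{eq:lip} and periodicity,
\begin{equation}\label{eq:bilip}
|\gamma(t+\tau)-\gamma(t)|\ge e^{-LT}\ell(\tau)\ge c'|\tau|\qquad(|\tau|\le T/2).
\end{equation}

For $x$ near $\Gamma$, let $\gamma(k+\theta_k)$ be a point of $\Gamma$ nearest to $\Phi_kx$. Stability, \eqref{eq:lip} and \eqref{eq:bilip} give $|\theta_{k+1}-\theta_k|\le Ce^{-\alpha k}d(x)$ on the circle. So $\theta_k$ converges to a limit $\phi(x)$, and \eqref{eq:track} holds. By \eqref{eq:bilip}, the phase is unique and advances at unit rate. For every $t\ge0$, \eqref{eq:bilip} and \eqref{eq:track} give
\[
|\phi(x)-\phi(y)|\le Ce^{-\alpha t}(d(x)+d(y))+Ce^{\beta t}|x-y|.
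\]
For $x\ne y$, choose $t$ with $e^{(\alpha+\beta)t}=\max\{1,(d(x)+d(y))/|x-y|\}$. This yields \eqref{eq:holder}. Extend $\phi$ to the basin by $\phi=\phi\circ\Phi_t-t$. Optimality was shown in \S\ref{sec:graze}.
\end{proof}

\section{Proofs of Proposition \ref{prop:U} and Theorem \ref{thm:main}}\label{ap:main}

Fix a time $t_0$ and one side of it, and put $p=\gamma(t_0)$. Let $f$ and $\lambda^0$ be the limits of the velocity and the forces on that side. Let $\PP$, $\II$ and $\WW$ be the sets of pressed, idle and transverse walls. Let $\RR'$ be the domain obtained, near $p$, by keeping only the walls in $\PP\cup\II$. Set
\[
M=\{h_i=0,\ i\in\PP\},\qquad H=\sum_{i\in\PP}\frac{\lambda_i^0h_i}{|\nabla h_i(p)|}.
\]
On the chosen side of $t_0$, the cycle lies in $M$ and solves the system in $\RR'$. There it also satisfies $h_i(\gamma(t))\ge c|t-t_0|$ for $i\in\WW$.

\begin{lemma}\label{lem:stick}
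There is $c>0$ such that solutions of the system in $\RR'$, while near $p$, satisfy $\dot H\le-c$ almost everywhere on $\{H>0\}$. They therefore reach $M$ within time $H/c$ and stay there. On $M$ their velocity is $f+o(1)$ as $x\to p$.
\end{lemma}

\begin{proof}
Evaluate the normals at $p$ and sum over $\PP\cup\II$. We have $\dot x-f=\sum(\lambda_i-\lambda_i^0)n_i+o(1)$. Also $n_i\cdot f=0$, and $\lambda_in_i\cdot\dot x=o(1)$ almost everywhere. Therefore
\[
|\dot x-f|^2=-\sum\lambda_i^0\,n_i\cdot\dot x+o(1)=-\dot H+o(1).
\]
Where $H>0$, some $i\in\PP$ has $\lambda_i=0$. By linear independence, $|\dot x-f|$ is then bounded below. Where $H=0$, we have $\dot H=0$ almost everywhere.
\end{proof}

\subsection{Existence of the variational dynamics}

Write $u^\e=(x^\e-\gamma)/\e$. By \eqref{eq:lip}, $u^\e$ is bounded, and its limit, if there is one, does not depend on the $o(\e)$ term in the initial value.

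\paragraph{Step 1: separating the contact forces.}
On a short interval starting at $s$, suppose that $x^\e$ and $\gamma$ solve $\dot x=G(x)+\sum_j\lambda_jr_j(x)$ with bounded forces $\lambda_j^\e$ and $\lambda_j$. Here $G$ and the $r_j$ are $C^1$, and the $r_j$ are linearly independent. Put
\[
\mu_j^\e(t)=\frac1\e\int_s^t(\lambda_j^\e-\lambda_j),\qquad a^\e=u^\e-\sum_j\mu_j^\e r_j(x^\e).
\]
Then
\begin{equation}\label{eq:a}
\dot a^\e=\frac{G(x^\e)-G(\gamma)}\e+\sum_j\lambda_j\frac{r_j(x^\e)-r_j(\gamma)}\e-\sum_j\mu_j^\e Dr_j(x^\e)\dot x^\e .
\end{equation}
Since $|\mu^\e|\le C(|u^\e|+|a^\e|)$, Gronwall's inequality bounds $a^\e$, $\dot a^\e$ and $\mu^\e$ by $C|u^\e(s)|$.

\paragraph{Step 2: solutions on the face $M$.}
Suppose that the $x^\e$ solve the system in $\RR'$ and lie in $M$ on an interval $[s,t_1]$ near $t_0$, on the chosen side. Suppose that $u^\e(s)\to v$. We show that $u^\e$ converges at every point of the interval. Step 1 applies with $G=\sP F$ and $r_j=\sP\nabla h_j$ for $j\in\II$, after rescaling the forces by positive factors.

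We first arrange that $r_i\cdot r_j\le0$ on $M\cap\RR$ near $p$, for $i\ne j$. Use the active $h_l$ as part of a coordinate system. Assumption~\ref{ass:N} then gives $r_i\cdot r_j\le C(h_i+h_j)$ on this set. Choose $\xi$ with $\xi\cdot\nabla h_l(p)=1$ for $l\in\II$ and $\xi\cdot\nabla h_l(p)=0$ for $l\in\PP$. Replace each $h_j$, $j\in\II$, by $h_je^{-K\xi\cdot(x-p)}$, which does not change the domain. Up to a positive factor, $r_i\cdot r_j$ becomes
\[
r_i\cdot r_j-K(1+o(1))(h_i+h_j)\qquad(x\to p).
\]
This is nonpositive near $p$ when $K>C$.

Along $\gamma$, put $g_{ij}=r_i\cdot r_j=\nabla h_i\cdot r_j$. Set $Q_{ij}=-g_{ij}/g_{ii}\ge0$ for $i\ne j$, and $Q_{ii}=0$. A positive definite matrix with nonpositive off-diagonal entries has a nonnegative inverse. So $\omega=g(t_0)^{-1}(1,\dots,1)^\intercal$ is positive, and $Q(t)\omega\le\rho\,\omega$ near $t_0$ for some $\rho<1$.

Let $q_i=h_i(\gamma)/g_{ii}\ge0$ and $\Lambda_i(t)=\int_s^t\lambda_i$. Taylor's formula gives
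\[
0\le\frac{h_i(x^\e)}{\e g_{ii}}=\frac{q_i}\e+b_i^\e+\mu_i^\e-(Q\mu^\e)_i,\qquad b_i^\e=\frac{\nabla h_i(\gamma)\cdot a^\e}{g_{ii}}+O(\e).
\]
The nondecreasing function $\Lambda_i/\e+\mu_i^\e$ starts at zero and increases only when $h_i(x^\e)=0$. We use Skorokhod's lemma \cite{Skorokhod}: if $\psi$ and $\Lambda$ are continuous, $\psi+\Lambda\ge0$, and $\Lambda$ is nondecreasing from zero and increases only where $\psi+\Lambda=0$, then $\Lambda(t)=\max\{0,\max_{r\le t}(-\psi(r))\}$. It shows that $\mu=\mu^\e$ solves, with $b=b^\e$,
\begin{equation}\label{eq:fix}
\mu_i(t)=\max\Big\{-\frac{\Lambda_i(t)}\e,\ \max_{s\le r\le t}\Big[(Q\mu)_i(r)-b_i(r)-\frac{q_i(r)+\Lambda_i(t)-\Lambda_i(r)}\e\Big]\Big\}.
\end{equation}

The right side is a contraction in $\mu$ for the norm $\max_i\sup|\mu_i|/\omega_i$. Call its fixed point $\Theta_\e[b]$. Uniformly in $\e$,
\begin{equation}\label{eq:Theta}
\sup_{[s,t]}|\Theta_\e[b]-\Theta_\e[b']|\le C\sup_{[s,t]}|b-b'|.
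\end{equation}
Also $\Theta_\e[0]=0$. To see this when $\Lambda_i(t)>0$, take for $r$ the last point of increase of $\Lambda_i$ in $[s,t]$, where $q_i(r)=0$. The right side of \eqref{eq:fix} is nondecreasing in $\mu$ and in $\e$. Therefore $\Theta_\e[b]$ decreases pointwise, as $\e\downarrow0$, to a bounded limit $\Theta[b]$ that also satisfies \eqref{eq:Theta}.

Take any sequence $\e\downarrow0$ along which $a^\e\to a$ uniformly. Then $\mu^\e\to\mu=\Theta[b]$ pointwise and boundedly, where $b_i=\nabla h_i(\gamma)\cdot a/g_{ii}$. Hence $u^\e\to u=a+\sum\mu_jr_j(\gamma)$. Since $\dot x^\e\to\dot\gamma$ weakly-$*$ in $L^\infty$, equation \eqref{eq:a} passes to the limit:
\[
\dot a=\Big(DG+\sum_j\lambda_jDr_j\Big)u-\sum_j\mu_jDr_j\,\dot\gamma,\qquad a(s)=v .
\]
By \eqref{eq:Theta} and Gronwall's inequality, this problem has at most one solution. The Arzel\`a--Ascoli theorem now shows that the whole family converges.

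\paragraph{Step 3: passing through $t_0$.}
The rescaled paths $y^\e(\sigma)=(x^\e(t_0+\e\sigma)-p)/\e$ are uniformly Lipschitz and have bounded forces. Every limit solves \eqref{eq:comp} in the cone $\TT_p$ with the constant field $F(p)$. That problem has forward uniqueness. Hence:
\begin{equation}\label{eq:blow}
\text{if $y^\e(\sigma_0)$ converges, then $y^\e(\sigma)$ converges for every $\sigma\ge\sigma_0$.}
\end{equation}

Consider first the right side of $t_0$, with $u^\e(t_0)$ convergent. We have $|x^\e-\gamma|\le C\e$. For small $\delta$ and a large fixed $\sigma$, the solution $x^\e$ therefore avoids the walls in $\WW$ on $[t_0+\e\sigma/2,t_0+\delta]$. By Lemma~\ref{lem:stick}, it lies in $M$ on $[t_0+\e\sigma,t_0+\delta]$. By \eqref{eq:blow}, $u^\e(t_0+\e\sigma)$ has a limit $w$. This limit satisfies $n_i\cdot w=0$ for $i\in\PP$ and $n_i\cdot w\ge0$ for $i\in\II$.

Let $\tilde x^\e$ solve the system in $\RR'$, starting at time $t_0$ from a point $p+\e w+o(\e)$ of $M\cap\RR'$. By Lemma~\ref{lem:stick} it stays in $M$, and $\tilde x^\e-x^\e=o(\e)$ at time $t_0+\e\sigma$. By \eqref{eq:lip} in $\RR'$, the same holds up to $t_0+\delta$. Step 2 applies to $\tilde x^\e$. Thus $U(t,t_0)$ exists for $t\in[t_0,t_0+\delta]$.

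Consider next the left side. Let $s<t_0$ be close to $t_0$, with $u^\e(s)$ convergent. By the case just proved, $u^\e(s')$ converges for some $s'\in(s,t_0)$. For large $\sigma$, the solution $x^\e$ avoids the walls in $\WW$ on $[s,t_0-\e\sigma]$. For small $\e$ it therefore lies in $M$ on $[s',t_0-\e\sigma]$. Continue it to time $t_0$ as a solution $\tilde x^\e$ in $\RR'$. By Step 2, $(\tilde x^\e(t_0)-p)/\e$ has a limit $w$. Lemma~\ref{lem:stick} gives $y^\e(-\sigma)\to w-\sigma f$. Then \eqref{eq:blow} shows that $u^\e(t_0)=y^\e(0)$ converges. Thus $U(t_0,s)$ exists.

By compactness, any interval is a finite concatenation of intervals of these two kinds. So $U(t,s)$ exists for all $s\le t$. It satisfies $U(t,r)\circ U(r,s)=U(t,s)$ and is $e^{L(t-s)}$-Lipschitz in $v$. Compactness of the unit sphere then gives
\begin{equation}\label{eq:B}
\Phi_{t-s}x=\gamma(t)+U(t,s)(x-\gamma(s))+o(|x-\gamma(s)|).
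\end{equation}

\subsection{Existence of the iPRC and the stability criterion}

Let $\gamma$ be exponentially stable. By \eqref{eq:holder}, the quotients defining $Z_s(v)$ are bounded. Let $\zeta$ be a limit point. Dividing \eqref{eq:track} by $\e$ gives
\begin{equation}\label{eq:conv}
|U(t,s)v-\zeta\dot\gamma(t)|\le Ce^{-\alpha(t-s)}|v|
\end{equation}
at every $t>s$ where $\gamma$ is differentiable. Since the speed is bounded below, this determines $\zeta$. Hence $Z_s(v)=\zeta$ exists, and \eqref{eq:floquet} holds.

The identity $Z_s=Z_t\circ U(t,s)$ follows from $\phi\circ\Phi_\tau=\phi+\tau$. Estimate \eqref{eq:holder} gives
\begin{equation}\label{eq:Zholder}
|Z_t(v)-Z_t(w)|\le C|v-w|^\kappa(|v|+|w|)^{1-\kappa},
\end{equation}
uniformly in $t$. The expansion of $\phi$ in Theorem~\ref{thm:main} follows, again by compactness of the unit sphere.

Conversely, assume \eqref{eq:floquet}. Given $x$ near $\Gamma$, there is $\tau\in[0,T)$ with $|\Phi_\tau x-\gamma(s)|\le e^{LT}d(x)$. Fix $k$ so that the supremum in \eqref{eq:floquet} is below $e^{-LT}/4$. The point $\gamma(s)+r\dot\gamma(s)$ is within $o(r)$ of $\Gamma$. So \eqref{eq:B} gives $d(\Phi_{\tau+kT}x)\le d(x)/2$ when $d(x)$ is small. Iteration and \eqref{eq:lip} give exponential stability. This proves Proposition~\ref{prop:U}.

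\subsection{Parts (a)--(f)}

Fix $t$, and let $\tau\le\tau'$ lie within a small distance $\delta$ of $t$. Apply Step 1 with $G=F$ and $r_j=n_j$, for the walls active at $t$. Since $P_tn_j=O(\delta)$ on this part of the cycle,
\begin{equation}\label{eq:tan}
|P_t(U(\tau',\tau)w-w)|\le C\delta|w| .
\end{equation}
The initial projection $\Pi_\tau$ respects this estimate, because it only adds multiples of active normals. Combining \eqref{eq:tan} with $|U(\tau',\tau)w|\le e^{2L\delta}|w|$ and Pythagoras' theorem gives
\begin{equation}\label{eq:tan2}
|U(\tau',\tau)w-w|\le C\sqrt\delta\,|w|\qquad\text{if }w=P_tw .
\end{equation}
Finally, Lemma~\ref{lem:stick}, with $\II=\WW=\emptyset$, shows that
\begin{equation}\label{eq:slide}
U(r,\tau)=P_r\,U(r,\tau)\qquad\text{if $r$ is a sliding time and }\tau<r .
\end{equation}

\paragraph{Parts (a) and (b).}
Put $w=P_tu(t)$. By \eqref{eq:tan}, $P_tu(\tau)\to w$ as $\tau\to t$. Let $t_k\to t$ be sliding times with the same active walls as $t$. Then $P_{t_k}\to P_t$, so \eqref{eq:slide} gives $u(t_k)\to w$. If $t_k\le\tau$ are within $\delta$ of $t$, then \eqref{eq:tan2} gives
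\[
|u(\tau)-w|\le C|u(t_k)-w|+C\sqrt\delta\,|w| .
\]
If $t_k\downarrow t$, this proves $u(t+)=w$. If $t_k\uparrow t$, it proves that $u$ is continuous at $t$.

\paragraph{Part (e).}
Use $Z_\tau=Z_{\tau'}\circ U(\tau',\tau)$, with one of the two times equal to $t$. By \eqref{eq:Zholder} and \eqref{eq:tan2},
\[
|Z_\tau(P_tw)-Z_t(P_tw)|\le C|\tau-t|^{\kappa/2}|w|.
\]

\paragraph{Parts (c), (d) and (f).}
Let $\tau<t_k$ be within $\delta$ of $t$, with $t_k$ as above. By \eqref{eq:slide} and \eqref{eq:tan}, $U(t_k,\tau)w=P_tw+O(\delta|w|)$. Hence \eqref{eq:Zholder} and the estimate in (e) give
\[
|Z_\tau(w)-Z_t(P_tw)|\le C\delta^{\kappa/2}|w| .
\]
If $\gamma$ slides after $t$, this applies with arbitrarily small $\delta$ to $\tau=t$ and to $\tau\to t$ from either side. That proves (c) and (d). If $\gamma$ slides before $t$, it applies as $\tau\uparrow t$, which proves (f). The last assertion of Theorem~\ref{thm:main} was proved in \S\ref{sec:obtuse}.\qed

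\section{Proofs of Theorems \ref{thm:vector} and \ref{thm:lip}}\label{ap:vector}

\subsection{The variational problem for orthogonal walls}

Near a point of the cycle, complete the active normals to a $C^1$ orthonormal frame $e_1,\dots,e_n$. Number the walls so that $e_i=n_i$, and put $\CC_l=\cS_l=\emptyset$ for the remaining indices. We work on a short time interval on which this frame is defined. Subscripts denote components in the frame along $\gamma$, and
\[
A_{il}=\dot e_i\cdot e_l+e_i\cdot Be_l .
\]
Given a starting time $s$ and a continuous function $b_i$, define
\[
K_i(t)=\Big\{-b_i(r):r\in\CC_i\cap[s,t],\ \int_r^t\lambda_i=0\Big\},
\]
and adjoin $0$ to this set if $\int_s^t\lambda_i=0$. The set is then compact and nonempty. Consider the problem
\begin{equation}\label{eq:frame}
u_i(t)=b_i(t)+\max K_i(t),\qquad b_i(t)=v_i+\int_s^t(Au)_i .
\end{equation}
The maximum is $1$-Lipschitz in $b_i$ for the supremum norm. So this Volterra problem has a unique solution, and replacing $v$ by $\Pi_sv$ does not change $u$. The first equation is the formula of \cite{MM}, applied in a moving frame. Call a time \emph{regular} if it is not an endpoint of a gap of any $\cS_i$. All but countably many times are regular.

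\begin{lemma}\label{lem:frame}
The solution of \eqref{eq:frame} is $U(t,s)v$. Suppose in addition that there is no grazing and that $s<t$ are regular. Then $U(t,s)$ is linear, and for $x,y\in\RR$ tending to $\gamma(s)$,
\begin{equation}\label{eq:strict}
\Phi_{t-s}x-\Phi_{t-s}y=U(t,s)(x-y)+o(|x-y|).
\end{equation}
\end{lemma}

\begin{proof}
Let $x^k,y^k$ be solutions converging to $\gamma$, let $\e_k\downarrow0$, and suppose that $u^k=(x^k-y^k)/\e_k$ converges to $v$ at time $s$. The forces of both sequences converge weakly-$*$ to those of $\gamma$, because the velocities do. Put
\[
u_i^k=e_i(x^k)\cdot u^k,\qquad \mu_i^k(t)=\frac1{\e_k}\int_s^t(\lambda_i^{x^k}-\lambda_i^{y^k}),\qquad b_i^k=u_i^k-\mu_i^k .
\]
By orthogonality,
\begin{equation}\label{eq:bk}
\dot b_i^k=\big(De_i(x^k)\dot x^k\big)\cdot u^k+\frac{e_i(x^k)}{\e_k}\cdot\Big(F(x^k)-F(y^k)+\sum_j\lambda_j^{y^k}\big(n_j(x^k)-n_j(y^k)\big)\Big).
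\end{equation}
This is bounded, so we may pass to a subsequence with $b^k\to b$ uniformly.

Fix $t$ and $i$. Suppose that $x^k$ touches $\Sigma_i$ during $[s,t]$, and let $r_k$ be the last such time. By \eqref{eq:taylor}, $u_i^k(r_k)\le o(1)$. Therefore
\[
\mu_i^k(t)\le\mu_i^k(r_k)\le-b_i(r_k)+o(1).
\]
Any limit point $r$ of $r_k$ lies in $\CC_i$ and satisfies $\int_r^t\lambda_i=0$. Along a subsequence with no such contact, $\mu_i^k(t)\le0$ and $\int_s^t\lambda_i=0$. In either case we obtain the upper bound below. Exchanging $x^k$ and $y^k$ gives the lower bound:
\begin{equation}\label{eq:sandwich}
\min K_i(t)\le\liminf\mu_i^k(t)\le\limsup\mu_i^k(t)\le\max K_i(t).
\end{equation}

Suppose that $y^k=\gamma$. Every $r$ in the definition of $K_i(t)$ satisfies $\mu_i^k(t)\ge\mu_i^k(r)\ge-b_i(r)-o(1)$, again by \eqref{eq:taylor}. Also $\mu_i^k(t)\ge0$ if $\int_s^t\lambda_i=0$. So $\mu_i^k(t)\to\max K_i(t)$.

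Suppose instead that there is no grazing and that $s<t$ are regular. If $\cS_i\cap[s,t]$ is empty, then $K_i(t)=\{0\}$. Otherwise let $r$ be its last point. The set $\cS_i$ has no isolated points, so $r>s$ and $\cS_i$ accumulates at $r$ from the left. Hence $K_i(t)=\{-b_i(r)\}$. Thus \eqref{eq:sandwich} gives convergence at every regular $t$, and \eqref{eq:frame} is linear.

In both cases $u^k$ converges boundedly almost everywhere. So \eqref{eq:bk} passes to the limit and gives $\dot b=Au$. Uniqueness for \eqref{eq:frame} removes the need for subsequences. Taking $\e_k=|x^k(s)-y^k(s)|$ proves \eqref{eq:strict}.
\end{proof}

By composition, the second assertion holds on intervals of any length.

\subsection{Proof of Theorem \ref{thm:vector}}

We use an elementary gluing fact. Suppose that a function vanishes on a closed set, is uniformly Lipschitz on the gaps of that set, and tends to zero at their endpoints. Then it is Lipschitz, and its derivative vanishes almost everywhere on the set.

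Given (i), condition (ii) of Definition~\ref{def:adjoint} is equivalent to the following local statement:
\begin{equation}\label{eq:adjframe}
z_i\text{ is Lipschitz on each gap of }\cS_i,\text{ with }\dot z_i=-(A^\intercal z)_i\text{ there}.
\end{equation}
For one direction, test with $w=e_i$ inside a gap. For the other, apply the gluing fact to each product $z_iw_i$ and sum over $i$.

\paragraph{Sufficiency.}
Let $z$ be an adjoint solution satisfying \eqref{eq:crit}. Let $u=U(\cdot,s)v$, where $s$ is not a release time. The product $z_iu_i$ vanishes on $\CC_i$. On a gap $(r_0,r_1)$ of $\CC_i$, the maximum in \eqref{eq:frame} is constant. So there
\begin{equation}\label{eq:pair}
\frac d{dt}(z_iu_i)=z_i(Au)_i-(A^\intercal z)_iu_i .
\end{equation}
The product tends to zero at $r_1$, by left continuity of $z$. It also tends to zero at $r_0$ when $r_0\ge s$. Indeed, if $r_0$ is a grazing time of wall $i$, then $z_i(r_0+)=z_i(r_0)=0$ by \eqref{eq:adjframe}. Otherwise $r_0>s$ is a release time, and $\cS_i$ accumulates at $r_0$ from the left. Then $K_i(r_0)=\{-b_i(r_0)\}$, so $u_i(r_0+)=0$.

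Thus $z_iu_i$ is Lipschitz, with zero derivative almost everywhere on $\CC_i$. The right side of \eqref{eq:pair} also vanishes almost everywhere on $\CC_i$. On $\cS_i$ this holds because $z_i=u_i=0$ almost everywhere. On $\CC_i\setminus\cS_i$ it holds because $z_i=0$ there, so that $(A^\intercal z)_i=-\dot z_i=0$ almost everywhere.

Summing \eqref{eq:pair} over $i$ shows that $z\cdot u$ is constant. Changing frames at regular times extends this to all $t\ge s$. By \eqref{eq:crit}, the constant is $z(s)\cdot\Pi_sv=z(s)\cdot v$. Now let $t\to\infty$. By \eqref{eq:conv} and the normalization (iii), $z(s)\cdot v=Z_s(v)$. This identity and left continuity also prove uniqueness.

\paragraph{Necessity.}
Suppose that $Z_t(v)=z(t)\cdot v$ for $t$ in a periodic set $\Omega$ of full measure. By \eqref{eq:Zholder}, $z$ is bounded.

Let $s\in\Omega$, and let $r\ge s$ be a nearby point of $\CC_i$. For $v=-e_i$, formula \eqref{eq:frame} gives $\max K_i(r)=1+O(r-s)$, and so $u(r)=O(r-s)$. Since $Z_s(v)=Z_r(u(r))$, we obtain
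\begin{equation}\label{eq:small}
|z_i(s)|\le C(r-s).
\end{equation}

Next let $s<t$ be nearby points of $\Omega$ in one gap of $\cS_i$, and take $v=e_i$. Then $b_i>0$, so $\max K_i=0$ on $[s,t]$. Moreover $u_l-v_l=O(t-s)$ for every $l$. The identity
\begin{equation}\label{eq:dual}
z_i(s)=\sum_lz_l(t)u_l(t)
\end{equation}
shows that $z_i$ is uniformly Lipschitz on the gaps of $\cS_i$. Together with \eqref{eq:small}, this shows that $z$ has both one-sided limits along $\Omega$ at every time. It also shows that the left limit of $z_i$ is zero on $\CC_i$, and that $z$ equals its left limit on $\Omega$. Define $z$ everywhere as this left limit. Then $z$ is left-continuous with right limits, and it satisfies \eqref{eq:crit}.

It remains to identify $\dot z_i$ on a gap of $\cS_i$. Almost every $s$ in the gap lies in $\Omega$, is a Lebesgue point of $A$, and is a point of differentiability of $z_i$. We may also assume that each $\CC_l$ containing $s$ accumulates at $s$ from the right. Let $t\downarrow s$ in \eqref{eq:dual}.

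If $l=i$ or $s\notin\CC_l$, then $\max K_l(t)=0$ and $z_l$ is continuous at $s$. So
\[
u_l(t)=v_l+(t-s)A_{li}(s)+o(t-s).
\]
If $l\ne i$ and $s\in\CC_l$, then $z_l(t)\to0=z_l(s)$ by \eqref{eq:small}. That term of \eqref{eq:dual} is therefore $o(t-s)$. Altogether,
\[
z_i(s)=z_i(t)+(t-s)(A^\intercal z)_i(s)+o(t-s),
\]
which is \eqref{eq:adjframe}. Finally, $\phi(\gamma(t))=t$ gives $z\cdot\dot\gamma=1$ almost everywhere.\qed

\subsection{Proof of Theorem \ref{thm:lip}}

Sliding times exist. To see this, take an open interval on which the set of active walls is constant. The forces are continuous there, and in the absence of grazing each active force is positive on an open dense subset.

Let $s$ be any sliding time. Put $p=\gamma(s)$ and $f=\dot\gamma(s)$, and let $M$ be the intersection of the walls active at $p$. By Lemma~\ref{lem:stick}, $\Phi_T$ maps a neighborhood of $p$ into $M$. We claim that there is a matrix $X=XP_s$ such that
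\begin{equation}\label{eq:mono}
\Phi_Tx-\Phi_Ty=X(x-y)+o(|x-y|)\qquad(x,y\in M,\ x,y\to p).
\end{equation}

For orthogonal walls this is Lemma~\ref{lem:frame}. For a simple cycle, cover the period by finitely many short intervals around times of type (S1) or (S2). Subdivide the period at regular times at which $\dot\gamma$ is continuous, so that each piece lies in one such interval. By Lemma~\ref{lem:stick}, solutions close to $\gamma$ begin each piece on its pressed face.

Near a time of type (S1), they stay on that face and solve $\dot x=\sP F+\lambda e$. Here $e=\sP n_j/|\sP n_j|$ belongs to the idle wall $j$, if there is one. For two points of the face, \eqref{eq:taylor} holds with $e$ in place of $n_j$. So the proof of Lemma~\ref{lem:frame} applies to this system with one wall.

Near a time of type (S2), solutions follow a $C^1$ field on the incoming face until they meet the new wall transversally. They then follow the projected field on the outgoing face, because that field has positive forces and points strictly away from the other active walls. The resulting map is $C^1$ by the implicit function theorem. Composing the pieces proves \eqref{eq:mono}.

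\paragraph{Linearity.}
By \eqref{eq:conv} and Theorem~\ref{thm:main}(c), $X^kv\to Z_s(v)f$ for every $v$. So $Z_s(v)=z\cdot v$ for some vector $z$. For orthogonal walls, Lemma~\ref{lem:frame} and \eqref{eq:conv} give linearity at every regular time. A simple cycle without grazing slides after every time of type (S1) that is not a release time. At such a time, $Z_t$ is a limit of linear maps by Theorem~\ref{thm:main}(d). Times of type (S2) are jumps of $\dot\gamma$, and so they are countable.

\paragraph{Lipschitz continuity.}
We have $Xf=f$, $z\cdot f=1$ and $z^\intercal X=z^\intercal$. The restriction of $X$ to $z^\perp$ is a strict contraction in a suitable norm $\|\cdot\|$. Fix $K>0$ and $\rho\in(e^{-\alpha T},1)$. By \eqref{eq:mono}, for pairs $x,y\in M$ close enough to $p$, the map $\Phi_T$ preserves the condition that $w=x-y$ lies in the cone
\[
\|w-(z\cdot w)f\|\le K|z\cdot w|.
\]
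In that cone it multiplies $|z\cdot w|$ by at least $\rho$.

By \eqref{eq:track}, the $\Phi_T$-orbits of points near $p$ stay near $p$, and two points of equal phase approach each other at the rate $e^{-\alpha kT}$. Their difference therefore cannot be a nonzero vector of the cone. As $K$ is arbitrary,
\[
z\cdot(x-y')=o(|x-y'|)\qquad\text{if }\phi(x)=\phi(y')\text{ and }x,y'\to p\text{ in }M .
\]
For general $x,y\in M$ near $p$, assume that $\Delta=\phi(x)-\phi(y)\ge0$ and put $y'=\Phi_\Delta y$. Then $\phi(y')=\phi(x)$, and $y'-y=\Delta(f+o(1))$ by Lemma~\ref{lem:stick}. It follows that
\[
\Delta=z\cdot(x-y)+o(|x-y|+\Delta).
\]
So $\phi$ is Lipschitz on a neighborhood of $p$ in $M$. Every point of the basin has a neighborhood that some $\Phi_\tau$ maps into this set. Since $\phi=\phi\circ\Phi_\tau-\tau$, estimate \eqref{eq:lip} completes the proof.\qed

\begin{thebibliography}{99}

\bibitem{BC} M.~Brokate and C.~Christof. Directional differentiability for solution operators of sweeping processes with convex polyhedral admissible sets. \emph{ESAIM Control Optim. Calc. Var.} \textbf{32} (2026), 40.

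\bibitem{BRS} S.~A. Burden, S.~Revzen and S.~S. Sastry. Model reduction near periodic orbits of hybrid dynamical systems. \emph{IEEE Trans. Automat. Control} \textbf{60} (2015), 2626--2639.

\bibitem{Cornet} B.~Cornet. Existence of slow solutions for a class of differential inclusions. \emph{J. Math. Anal. Appl.} \textbf{96} (1983), 130--147.

\bibitem{dB} M.~di Bernardo, C.~J. Budd, A.~R. Champneys and P.~Kowalczyk. \emph{Piecewise-smooth Dynamical Systems: Theory and Applications}. Springer, 2008.

\bibitem{Filippov} A.~F. Filippov. \emph{Differential Equations with Discontinuous Righthand Sides}. Kluwer, 1988.

\bibitem{Guck} J.~Guckenheimer. Isochrons and phaseless sets. \emph{J. Math. Biol.} \textbf{1} (1975), 259--273.

\bibitem{LR} D.~Lipshutz and K.~Ramanan. On directional derivatives of Skorokhod maps in convex polyhedral domains. \emph{Ann. Appl. Probab.} \textbf{28} (2018), 688--750.

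\bibitem{LW} D.~Lipshutz and R.~J. Williams. Existence, uniqueness, and stability of slowly oscillating periodic solutions for delay differential equations with nonnegativity constraints. \emph{SIAM J. Math. Anal.} \textbf{47} (2015), 4467--4535.

\bibitem{MM} A.~Mandelbaum and W.~A. Massey. Strong approximations for time-dependent queues. \emph{Math. Oper. Res.} \textbf{20} (1995), 33--64.

\bibitem{MR} A.~Mandelbaum and K.~Ramanan. Directional derivatives of oblique reflection maps. \emph{Math. Oper. Res.} \textbf{35} (2010), 527--558.

\bibitem{Park} Y.~Park, K.~M. Shaw, H.~J. Chiel and P.~J. Thomas. The infinitesimal phase response curves of oscillators in piecewise smooth dynamical systems. \emph{European J. Appl. Math.} \textbf{29} (2018), 905--940.

\bibitem{Shirasaka} S.~Shirasaka, W.~Kurebayashi and H.~Nakao. Phase reduction theory for hybrid nonlinear oscillators. \emph{Phys. Rev. E} \textbf{95} (2017), 012212.

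\bibitem{Skorokhod} A.~V. Skorokhod. Stochastic equations for diffusion processes in a bounded region. \emph{Theory Probab. Appl.} \textbf{6} (1961), 264--274.

\bibitem{WGCT21} Y.~Wang, J.~P. Gill, H.~J. Chiel and P.~J. Thomas. Shape versus timing: linear responses of a limit cycle with hard boundaries under instantaneous and static perturbation. \emph{SIAM J. Appl. Dyn. Syst.} \textbf{20} (2021), 701--744; arXiv:1906.04387.

\bibitem{WGCT22} Y.~Wang, J.~P. Gill, H.~J. Chiel and P.~J. Thomas. Variational and phase response analysis for limit cycles with hard boundaries, with applications to neuromechanical control problems. \emph{Biol. Cybern.} \textbf{116} (2022); arXiv:2205.08339.

\end{thebibliography}
\end{document}
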